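\documentclass{amsart}
\usepackage{amssymb,amsthm,tikz-cd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\QW}{\mathcal{Q}_{\mathcal{W}}}
\newcommand{\RW}{\mathcal{R}_{\mathcal{W}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Ho}{\mathrm{Ho}(\mathfrak{M})}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

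\title{Canonical resolutions and the Hom--Ext sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that morphisms in the homotopy category of a hereditary abelian model structure are computed by canonical resolutions, and also by Yoneda Ext groups. We give a short proof. Five terms of the ordinary Hom--Ext sequence descend to the homotopy category, and this yields the suspension and loop functors, the long exact sequences, and both computations. No chain homotopies or triangles are used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Gillespie's paper \cite{Gil21}, which expresses morphism groups in a homotopy category as the cohomology of certain doubly infinite resolutions.

To describe the theorem, let $\fM=(\cQ,\cW,\cR)$ be a hereditary abelian model structure on $\cA$, and put $\QW=\cQ\cap\cW$ and $\RW=\cR\cap\cW$. The terminology is recalled in Section~\ref{sec-prelim}. Starting from an object $Z_0=A$, the two complete cotorsion pairs of $\fM$ provide short exact sequences
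\[
\zeta_n\colon\ Z_{n+1}\mono W_n\epi Z_n\qquad(n\in\Z)
\]
such that
\begin{enumerate}[label=(\roman*)]
\item $W_n\in\QW$ and $Z_{n+1}\in\cR$ for $n\ge0$;
\item $W_n\in\RW$ and $Z_n\in\cQ$ for $n<0$.
\end{enumerate}

\begin{definition}[\cite{Gil21}]
The chain complex $W_A$ obtained by splicing the $\zeta_n$ is an \textbf{$\fM$-resolution} of $A$. Reindexed by $W^n=W_{-n-1}$, it is an \textbf{$\fM$-coresolution} $W^A$. For a cofibrant replacement $QA$ and a fibrant replacement $RA$, the complexes $W_{QA}$ and $W^{RA}$ are called a \textbf{canonical resolution} and a \textbf{canonical coresolution} of $A$.
\end{definition}

Write $[A,B]$ for the morphisms in the homotopy category $\Ho$, and $\Omega$, $\Sigma$ for its loop and suspension functors. Gillespie's theorem has three parts. First, for every integer $n$ there are natural isomorphisms
\[
H^n\Hom(W_{QA},RB)\cong[\Omega^nA,B]\cong[A,\Sigma^nB]\cong H^n\Hom(QA,W^{RB}).
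\]
Second, the resulting bifunctors $\Ext^n_{\Ho}$ on $\Ho$ turn short exact sequences of $\cA$, in either variable, into long exact sequences. Third, for $n\ge1$ there is a natural isomorphism with the Yoneda group,
\[
\Ext^n_{\Ho}(A,B)\cong\Ext^n(QA,RB).
\]
These are Theorems~\ref{thm-main} and~\ref{thm-yoneda} below.

The idea is to begin with $\Ext^1$ and leave the resolutions until the end. In Section~\ref{sec-E} we see that $\Ext^1$ induces a bifunctor $E$ on $\Ho$, and that each short exact sequence $A\mono B\epi C$ gives an exact sequence
\[
[X,B]\to[X,C]\to E(X,A)\to E(X,B)\to E(X,C).
\]
It is just a quotient of the usual Hom--Ext sequence. When $B$ is trivial, this sequence and its dual say that $E$ is representable in each variable. The representing objects are $\Sigma$ and $\Omega$, and they are inverse equivalences for formal reasons. For general $B$ the sequence is exact at three consecutive places, which is all that a long exact sequence requires. Both points are made in Section~\ref{sec-shift}. Finally, each cohomology group of $\Hom(W_{QA},RB)$ is visibly an $\Ext^1$ group, and the theorem follows.

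The proof in \cite{Gil21} goes through a comparison theorem up to chain homotopy, separate left and right Ext theories, a construction of $\Sigma$ and $\Omega$ by lifting diagrams, and a manipulation of $n$-fold extensions. None of these is needed here. The other route we know first makes $\Ho$ a triangulated category. This can be done by applying Happel's theorem \cite{Hap88} to the Frobenius category $\cQ\cap\cR$, as in \cite[Theorem~6.21]{Sto14}, or by the theorem of Nakaoka and Palu \cite[Theorem~6.20]{NP19}, for which see also \cite[Theorem~6.34]{Gil25} and \cite{LGZ26}. One must then still compute the cohomology of $\Hom(W_{QA},RB)$, where $W_{QA}$ need not lie in $\cQ\cap\cR$. In our proof the five-term sequence takes the place of the whole triangulated structure.

The ingredients have precedents. The two lemmas of Section~\ref{sec-prelim} are standard, and so is dimension shifting. Recovering stable maps from $\Ext^1$ goes back to Heller \cite{Hel60} and Hilton and Rees \cite{HR61}. Closest in spirit is the work of Nakaoka, Ogawa and Sakai \cite{NOS22}, who construct an extension bifunctor, together with an extriangulated structure, on much more general localizations. Our classes $\bar\xi$ play the role of the connecting morphisms of \cite{NP19}. What we contribute is the reduction of the whole theorem to Proposition~\ref{prop-five}, which has a proof of a few lines.

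\subsection{A remark on exact categories and scope}
Gillespie notes that his results hold for a hereditary Hovey triple on any exact category, even one that is not weakly idempotent complete. We work in that generality. For this reason Appendix~\ref{app} verifies directly the few standard facts about $\Ho$ that we use.

In the numbering of the February 2020 arXiv version of \cite{Gil21}, we prove Theorems~6.3, 6.5 and~7.3, their corollaries, and Proposition~A.1. The sections of that paper on Tor and on Becker's model structures are not treated.

\section{Preliminary notation and two lemmas}\label{sec-prelim}

Let $\cA$ be an exact category. We write its short exact sequences as $\xi\colon A\mono B\epi C$. A pushout of an admissible monomorphism is an admissible monomorphism with the same cokernel, and $A\mono A'\mono A''$ gives a short exact sequence $A'/A\mono A''/A\epi A''/A'$ \cite[Proposition~2.12, Lemma~3.5]{Buh10}.

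We write $\Hom$ and $\Ext^n$ for morphisms and Yoneda Ext in $\cA$, and use their natural long exact sequences \cite[Chapter~VII]{Mit65}, \cite[\S5]{Sto14}. The first connecting maps are $c\mapsto c^*\xi$ and $a\mapsto a_*\xi$. A morphism $(a,b,c)\colon\xi\to\xi'$ of short exact sequences satisfies $a_*\xi=c^*\xi'$.

Throughout, $\fM=(\cQ,\cW,\cR)$ is a \textbf{hereditary Hovey triple}; for abelian $\cA$ this amounts to a hereditary abelian model structure \cite{Hov02}. Thus $\cW$ has the two-out-of-three property for short exact sequences, and each of $(\mathcal X,\mathcal Y)=(\cQ,\RW)$ and $(\QW,\cR)$ satisfies the following conditions.
\begin{itemize}
\item The classes $\mathcal X$ and $\mathcal Y$ are each other's $\Ext^1$-orthogonals.
\item Every $A$ admits sequences $Y\mono X\epi A$ and $A\mono Y'\epi X'$ with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$ (\textbf{completeness}).
\item $\Ext^i(\mathcal X,\mathcal Y)=0$ for all $i\ge1$ (\textbf{heredity}).
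\end{itemize}
Objects of $\cQ$, $\cW$, $\cR$ are called \textbf{cofibrant}, \textbf{trivial}, \textbf{fibrant}. All these classes are closed under extensions. By heredity, if $A\mono B\epi C$ has $B,C\in\cQ$ then $A\in\cQ$, and if it has $A,B\in\cR$ then $C\in\cR$.

A \textbf{trivial fibration} is an admissible epimorphism with kernel in $\RW$. A \textbf{trivial cofibration} is an admissible monomorphism with cokernel in $\QW$. For each $A$ fix a trivial fibration $p_A\colon QA\epi A$ with $QA$ cofibrant and a trivial cofibration $j_A\colon A\mono RA$ with $RA$ fibrant, using identity maps whenever possible. By closure under extensions, $Q$ and $R$ preserve each of $\cQ$, $\cW$, $\cR$.

As in \cite{Gil21}, the \textbf{homotopy category} $\Ho$ has the objects of $\cA$, and $[A,B]$ is $\Hom(RQA,RQB)$ modulo the maps that factor through $\omega=\cQ\cap\cW\cap\cR$. By $\Ext^1$-orthogonality, any $f\colon A\to B$ has lifts $Qf$ and $RQf$ with
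\begin{equation}\label{eq-lifts}
p_B\circ Qf=f\circ p_A,\qquad RQf\circ j_{QA}=j_{QB}\circ Qf.
\end{equation}
Let $\gamma(f)\in[A,B]$ be the class of $RQf$.

\begin{lemma}\label{lem-gamma}
This defines an additive functor $\gamma\colon\cA\to\Ho$, and:
\begin{enumerate}
\item trivial objects are zero in $\Ho$;
\item $\gamma$ inverts trivial fibrations and trivial cofibrations;
\item $\gamma\colon\Hom(X,Y)\to[X,Y]$ is onto if $X$ is cofibrant and $Y$ is fibrant.
\end{enumerate}
\end{lemma}

These are basic facts about exact model categories \cite[Theorem~1.2.10]{Hov99}, \cite[Proposition~4.4]{Gil11}; see Appendix~\ref{app} for a direct proof. The next lemma is the known horseshoe lemma \cite[Lemma~1.4.4]{Bec14}, in the form we need.

\begin{lemma}\label{lem-replace}
Every short exact sequence maps, by three trivial cofibrations, to a short exact sequence of fibrant objects. Dually, it receives a map, by three trivial fibrations, from a short exact sequence of cofibrant objects.
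\end{lemma}

\begin{proof}
Push $A\mono B\epi C$ out along $j_A$ to get $RA\mono P\epi C$. Composing with $j_P$ gives $RA\mono RP\epi C'$, and $C'$ is fibrant by heredity. The cokernel of $C\mono C'$ is $RP/P\in\QW$. The cokernel of $B\mono RP$ is an extension of $RP/P$ by $P/B\cong RA/A$, so it also lies in $\QW$.
\end{proof}

\section{The functor $E$}\label{sec-E}

Put $E(A,B)=\Ext^1(RQA,RQB)$. Since $\Ext^1(\omega,\cR)=0=\Ext^1(\cQ,\omega)$, this is a biadditive functor on $\Ho^{\mathrm{op}}\times\Ho$. We write its action as composition: for $e\in E(C,A)$, $a\in[A,A']$ and $c\in[C',C]$ we have $aec\in E(C',A')$.

\begin{lemma}\label{lem-eta}
There is a homomorphism $\eta\colon\Ext^1(A,B)\to E(A,B)$, natural in $A,B\in\cA$, which is bijective if $A$ is cofibrant and $B$ is fibrant.
\end{lemma}

\begin{proof}
The replacement maps induce
\begin{multline*}
\Ext^1(A,B)\longrightarrow\Ext^1(QA,B)\longleftarrow\Ext^1(QA,QB)\\
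\longrightarrow\Ext^1(QA,RQB)\longleftarrow\Ext^1(RQA,RQB).
\end{multline*}
The backward arrows are bijective, because $\Ext^1$ and $\Ext^2$ vanish on $(\cQ,\RW)$ and on $(\QW,\cR)$. Let $\eta$ be the resulting composite. It is natural by \eqref{eq-lifts}. If $A$ is cofibrant and $B$ is fibrant, the forward arrows are identities.
\end{proof}

The statements of Lemmas~\ref{lem-gamma}, \ref{lem-replace} and~\ref{lem-eta} are self-dual, so any consequence of them may be dualized. For $\xi\colon A\mono B\epi C$ put $\bar\xi=\eta(\xi)\in E(C,A)$. A morphism $(a,b,c)\colon\xi\to\xi'$ gives
\begin{equation}\label{eq-morphism}
\gamma(a)\,\bar\xi=\bar\xi'\,\gamma(c).
\end{equation}

\begin{proposition}\label{prop-five}
For every short exact sequence $\xi\colon A\mono B\epi C$ and all objects $X$ and $Y$, the sequences
\begin{gather*}
[X,B]\to[X,C]\xrightarrow{\,c\mapsto\bar\xi c\,}E(X,A)\to E(X,B)\to E(X,C),\\
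[B,Y]\to[A,Y]\xrightarrow{\,a\mapsto a\bar\xi\,}E(C,Y)\to E(B,Y)\to E(A,Y)
\end{gather*}
are exact, and are natural in $\xi$ and in $X,Y\in\Ho$.
\end{proposition}

\begin{proof}
Naturality follows from \eqref{eq-morphism} and the functoriality of $E$. By duality it is enough to treat the first sequence. By naturality and Lemmas~\ref{lem-gamma}(2) and~\ref{lem-replace}, we may assume that $X$ is cofibrant and that $A,B,C$ are fibrant. Consider the commutative diagram
\[
\begin{tikzcd}[column sep=0.9em]
\Hom(X,B)\ar[r]\ar[d,two heads,"\gamma"]&\Hom(X,C)\ar[r]\ar[d,two heads,"\gamma"]&\Ext^1(X,A)\ar[r]\ar[d,"\eta","\cong"']&\Ext^1(X,B)\ar[r]\ar[d,"\eta","\cong"']&\Ext^1(X,C)\ar[d,"\eta","\cong"']\\
{[X,B]}\ar[r]&{[X,C]}\ar[r]&E(X,A)\ar[r]&E(X,B)\ar[r]&E(X,C).
\end{tikzcd}
\]
The top row is exact, the first two vertical maps are onto, and the other three are bijective. So at each inner place, the kernel and the image in the bottom row are the images of those in the top row. Hence the bottom row is exact.
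\end{proof}

\section{The functors $\Sigma$ and $\Omega$}\label{sec-shift}

Call $\xi\colon A\mono W\epi C$ a \textbf{shift sequence} if $W$ is trivial. Then $W$ is zero in $\Ho$, so Proposition~\ref{prop-five} gives isomorphisms, for all $X$ and $Y$,
\begin{equation}\label{eq-universal}
[X,C]\xrightarrow[\cong]{\,c\mapsto\bar\xi c\,}E(X,A),\qquad
[A,Y]\xrightarrow[\cong]{\,a\mapsto a\bar\xi\,}E(C,Y).
\end{equation}

\begin{proposition}\label{prop-shift}
There are additive autoequivalences $\Sigma$ and $\Omega$ of $\Ho$, quasi-inverse to each other, with the following properties.
\begin{enumerate}
\item Each shift sequence $A\mono W\epi C$ determines isomorphisms $C\cong\Sigma A$ and $A\cong\Omega C$, natural for morphisms of shift sequences.
\item $[\Omega C,A]\cong E(C,A)\cong[C,\Sigma A]$, naturally in $A,C\in\Ho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cS$ be the category whose objects are the shift sequences, and whose morphisms $\xi\to\xi'$ are the pairs $(a,c)\in[A,A']\times[C,C']$ with
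\[
a\bar\xi=\bar\xi'c\quad\text{in }E(C,A').
\]
By \eqref{eq-universal}, either of $a$ and $c$ may be prescribed freely and then determines the other. So the functors $\lambda,\rho\colon\cS\to\Ho$, taking the left and right ends, are fully faithful. They are surjective on objects by completeness. Choose quasi-inverses $\sigma$ and $\tau$ with $\lambda\sigma=1=\rho\tau$, and put
\[
\Sigma=\rho\sigma,\qquad\Omega=\lambda\tau.
\]
From $\sigma\lambda\cong1\cong\tau\rho$ we get $\Sigma\lambda\cong\rho$ and $\Omega\rho\cong\lambda$. With \eqref{eq-morphism} this gives (1). It also gives $\Sigma\Omega\cong\rho\tau=1$ and $\Omega\Sigma\cong\lambda\sigma=1$, and equivalences of additive categories are additive.

The isomorphisms in (2) are \eqref{eq-universal} for the sequences $\tau C$ and $\sigma A$. They are natural because $(\Omega c,c)$ and $(a,\Sigma a)$ are morphisms of $\cS$.
\end{proof}

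By (1), these are the \textbf{suspension} and \textbf{loop} functors of \cite[Appendix~A]{Gil21}, which are defined by taking cokernels and kernels in shift sequences. Set $\Omega^{-n}=\Sigma^n$ and $\Sigma^{-n}=\Omega^n$ for $n\ge0$. Since the functors are quasi-inverse, $[\Omega^nA,B]\cong[A,\Sigma^nB]$ naturally for all $n\in\Z$.

\begin{corollary}\label{cor-les}
Every short exact sequence $\xi\colon A\mono B\epi C$ gives long exact sequences, indexed by $n\in\Z$ and natural in $\xi$, $X$ and $Y$:
\begin{gather*}
\cdots\to[\Omega^nX,A]\to[\Omega^nX,B]\to[\Omega^nX,C]\to[\Omega^{n+1}X,A]\to\cdots,\\
\cdots\to[C,\Sigma^nY]\to[B,\Sigma^nY]\to[A,\Sigma^nY]\to[C,\Sigma^{n+1}Y]\to\cdots.
\end{gather*}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-five} to $\Omega^nX$ and use $E(\Omega^nX,-)\cong[\Omega^{n+1}X,-]$. This defines the connecting map and proves exactness at $[\Omega^nX,C]$, $[\Omega^{n+1}X,A]$ and $[\Omega^{n+1}X,B]$. As $n$ varies, these are all the terms. The second sequence is dual.
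\end{proof}

\section{The functors $\Ext^n_{\Ho}$}\label{sec-main}

Any map $A\to A'$ extends to a chain map $W_A\to W_{A'}$ of $\fM$-resolutions. Indeed, morphisms $\zeta_n\to\zeta'_n$ are built inductively, using $\Ext^1(W_n,Z'_{n+1})=0$ for $n\ge0$ and $\Ext^1(Z_n,W'_n)=0$ for $n<0$. We will not need any uniqueness statement.

\begin{proposition}\label{prop-compute}
Let $X$ be cofibrant and $Y$ fibrant. For all $n\in\Z$ there are isomorphisms
\[
H^n\Hom(W_X,Y)\cong[\Omega^nX,Y],\qquad H^n\Hom(X,W^Y)\cong[X,\Sigma^nY].
\]
They are natural for maps of $X$ and of $Y$, whichever extensions to chain maps are chosen.
\end{proposition}

\begin{proof}
We construct the first; the second is dual. The objects $Z_n$ of $W_X$ are cofibrant, by construction for $n\le0$ and by heredity for $n>0$. Hence every $W_n$ lies in $\QW$. Each $\zeta_n$ is a shift sequence, so $Z_n\cong\Omega^nX$ by Proposition~\ref{prop-shift}(1).

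Since $Z_n$ is the cokernel of $W_{n+1}\to W_n$, the $n$-cocycles of $\Hom(W_X,Y)$ are the maps $Z_n\to Y$. The coboundaries are those that extend to $W_{n-1}$. As $\Ext^1(W_{n-1},Y)=0$, the Hom--Ext sequence of $\zeta_{n-1}$ gives
\begin{equation}\label{eq-cohomology}
H^n\Hom(W_X,Y)\cong\Ext^1(Z_{n-1},Y).
\end{equation}
By Lemma~\ref{lem-eta} and \eqref{eq-universal},
\[
\Ext^1(Z_{n-1},Y)\cong E(Z_{n-1},Y)\cong[Z_n,Y]\cong[\Omega^nX,Y].
\]
A chain map extending a map of $X$ induces morphisms of all the $\zeta_n$. Every isomorphism above is natural for such morphisms, and in $Y$.
\end{proof}

\begin{definition}[\cite{Gil21}]\label{def-ext}
$\Ext^n_{\Ho}(A,B)=H^n\Hom(W_{RQA},RQB)$ for $n\in\Z$. A morphism of $\Ho$ acts through a representative, extended to a chain map in the case of the first variable.
\end{definition}

\begin{theorem}\label{thm-main}
Each $\Ext^n_{\Ho}$ is a well-defined biadditive functor on $\Ho$, and hence on $\cA$. These functors have the following properties.
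\begin{enumerate}
\item Naturally in $A,B\in\Ho$,
\[
[\Omega^nA,B]\cong\Ext^n_{\Ho}(A,B)\cong[A,\Sigma^nB].
\]
\item For any canonical resolution $W_{QA}$ and any canonical coresolution $W^{RB}$, and naturally in $A,B\in\cA$,
\[
H^n\Hom(W_{QA},RB)\cong\Ext^n_{\Ho}(A,B)\cong H^n\Hom(QA,W^{RB}).
\]
\item A short exact sequence of $\cA$ in either variable induces a natural long exact sequence of the groups $\Ext^n_{\Ho}$, $n\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity of $RQA$ represents an isomorphism $RQA\cong A$ in $\Ho$. Under these isomorphisms, a map $u\colon RQA'\to RQA$ has $\gamma(u)$ equal to the class of $u$ in $[A',A]$. So Proposition~\ref{prop-compute}, applied to $(RQA,RQB)$, identifies $\Ext^n_{\Ho}(A,B)$ with $[\Omega^nA,B]$, together with the action of morphisms. This proves that the functor is well defined and biadditive, and it proves (1).

For (2), apply Proposition~\ref{prop-compute} to $(QA,RB)$. For any choice of replacements, the maps $QA\to A$ and $B\to RB$ are invertible in $\Ho$ and commute with lifts of morphisms. So (2) follows from (1). Finally, (3) follows from (1) and Corollary~\ref{cor-les}.
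\end{proof}

In particular, for all integers $m$ and $n$, part (1) gives the dimension shifting formulas
\[
\Ext^{n+m}_{\Ho}(\Sigma^mA,B)\cong\Ext^n_{\Ho}(A,B)\cong\Ext^{n+m}_{\Ho}(A,\Omega^mB).
\]

\section{Comparison with the Yoneda Ext functor}

\begin{theorem}\label{thm-yoneda}
For $n\ge1$ there are isomorphisms
\[
\Ext^n(QA,RB)\cong\Ext^n_{\Ho}(A,B)\cong\Ext^n(RQA,RQB).
\]
The first is natural on $\cA$ and the second on $\Ho$. Thus these Yoneda groups inherit the properties in Theorem~\ref{thm-main}.
\end{theorem}

\begin{proof}
Let $X$ be cofibrant and $Y$ fibrant. All terms of $W_X$ lie in $\QW$, so $\Ext^i(W_k,Y)=0$ for $i\ge1$. The connecting maps of $\zeta_{n-2},\dots,\zeta_0$ therefore continue \eqref{eq-cohomology} to
\[
H^n\Hom(W_X,Y)\cong\Ext^1(Z_{n-1},Y)\cong\cdots\cong\Ext^n(Z_0,Y)=\Ext^n(X,Y),
\]
naturally in $Y$ and for chain maps. Take $(X,Y)=(QA,RB)$ in Theorem~\ref{thm-main}(2), and $(X,Y)=(RQA,RQB)$ in Definition~\ref{def-ext}.
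\end{proof}

\begin{corollary}
If $\Sigma QA$ is chosen cofibrant and $\Omega RB$ fibrant, as completeness allows, then there are natural isomorphisms
\[
\Ext^1(\Sigma QA,RB)\cong[A,B]\cong\Ext^1(QA,\Omega RB).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem-eta} and \eqref{eq-universal}, both outer groups are isomorphic to $[QA,RB]$, and hence to $[A,B]$.
\end{proof}

\begin{remark}
The choices in the corollary, left implicit in \cite[Corollary~7.5]{Gil21}, are necessary. For the triple (projectives, all, all) on abelian groups, $\Ho=0$ and $0\mono\Z/2\epi\Z/2$ is a shift sequence, but $\Ext^1(\Z/2,\Z)\ne0$. Heredity cannot simply be dropped either: by \cite[Theorems~A and~E]{ZZ26}, there are Hovey triples for which $\Ext^1$ on $\cQ\cap\cR$ is not naturally isomorphic to $[-,\Sigma-]$.
\end{remark}

\appendix

\section{The functor $\gamma$}\label{app}

Here we prove Lemma~\ref{lem-gamma} from the definitions, using only Lemma~\ref{lem-replace}. The argument is the usual one.

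\begin{proof}[Proof of Lemma~\ref{lem-gamma}]
Let $\uA$ be $\cA$ modulo the maps that factor through a trivial object. If a map from a cofibrant object factors through $W\in\cW$, then it factors through $QW\in\QW$. If its target is also fibrant, it factors through $RQW\in\omega$. Hence $[A,B]=\uA(RQA,RQB)$. Part (1) holds because $RQW\in\omega$.

Let $X$ be cofibrant and let $p\colon B'\epi B$ be a trivial fibration with kernel $K$. We claim that $\uA(X,p)$ is bijective. It is onto since $\Ext^1(X,K)=0$. Suppose that $pf=vu$, with $u\colon X\to W$ and $W$ trivial. We may take $W$ cofibrant, and then $v=pv'$ for some $v'$. Now $f-v'u$ factors through $K$, so $f=0$ in $\uA$. This proves the claim.

It follows that $Qf$ is uniquely determined in $\uA$ by \eqref{eq-lifts}, so $Q$ is an additive endofunctor of $\uA$. If $f$ is a trivial fibration, then $\uA(X,Qf)$ is bijective for all cofibrant $X$, and $Qf$ is invertible by Yoneda's lemma. Dually, $R$ is an additive endofunctor of $\uA$ that inverts trivial cofibrations. Thus $\gamma$ is an additive functor that inverts trivial fibrations, and also trivial cofibrations between cofibrant objects.

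For an arbitrary trivial cofibration $A\mono B$ with cokernel $C$, Lemma~\ref{lem-replace} gives a sequence $A'\mono B'\epi C'$ of cofibrant objects mapping to $A\mono B\epi C$ by trivial fibrations. Since $C'$ is trivial, $\gamma$ inverts $A'\mono B'$, and therefore $A\mono B$. This proves (2).

For (3), we have $RQX=RX$ and $RQY=QY$. Given $g\colon RX\to QY$, the map $f=p_Ygj_X$ has the lifts $Qf=gj_X$ and $RQf=g$. So $\gamma(f)$ is the class of $g$.
\end{proof}

\end{document}
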